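\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MZ}{\mathrm{M}\mathbb{Z}}
\newcommand{\km}{\mathrm{k}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The motivic generating hypothesis]{Failure of the motivic generating hypothesis over every field}
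\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Motivic spectra, generating hypothesis, homotopy sheaves}
\subjclass[2020]{14F42, 55P42, 55T15}

\begin{abstract}
We prove that, over every field, homotopy sheaves fail to detect morphisms between finite cellular motivic spectra. Thus the motivic analogue of Freyd's generating hypothesis is false, and for compact spectra it fails locally at every prime other than the characteristic. We also construct non-isomorphic finite cellular spectra whose homotopy sheaves are isomorphic as modules over those of the sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The basic invariants of an object $E$ of the stable motivic homotopy category $\SH(k)$ of a field $k$ are its \emph{homotopy sheaves}. Recall that $\upi_{m,w}E$ is the Nisnevich sheaf on smooth $k$-schemes associated with
\[
U\longmapsto[S^{m,w}\wedge U_+,E].
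\]
Its value at $\spec k$ is the homotopy group $\pi_{m,w}E$, and $\upi_{**}E$ is a module over the homotopy sheaves $\upi_{**}\one$ of the sphere spectrum. A morphism $f$ is a \emph{ghost} if $\upi_{**}(f)=0$. A spectrum is \emph{finite cellular} if it is built from finitely many spheres $S^{m,w}$ by taking cones. Such spectra are compact.

Homotopy sheaves detect isomorphisms, so it is natural to ask how much more they see:
\medskip
\begin{itemize}
\item[(Q1)] {\it Is every ghost between compact, or at least finite cellular, motivic spectra equal to zero?}
\medskip
\item[(Q2)] {\it Is such a spectrum $E$ determined up to isomorphism by the $\upi_{**}\one$-module $\upi_{**}E$?}
\end{itemize}
\medskip
For finite spectra in topology, a positive answer to the first question is Freyd's \emph{generating hypothesis} \cite{F}. It is still open, and Freyd showed that it would imply a positive answer to the second.

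\medskip

Several analogues have been decided. Derived categories of rings are treated in \cite{HLP} and the $K(n)$-local category in \cite{Ba}. For stable module categories of $p$-groups, counterexamples are obtained from central elements in \cite{BCCM}. The equivariant version of Bohmann \cite{Bo}, in which Mackey functors play the role of homotopy sheaves, was recently disproved for all non-trivial finite groups by Ma, Shi, Xu and Zhang \cite{MSXZ}.

The work closest to ours is that of Ma and Xu \cite{MX}. They give counterexamples in the stable category of $BP_*BP$-comodules, including families built from projective spaces. By \cite{GWX}, this category is described after $p$-completion by cellular modules over the cofibre of $\tau$ in $\SH(\CC)$. In this way they obtain nonzero maps of complex motivic spectra which vanish on bigraded homotopy \emph{groups}.

Two difficulties separate these complex examples from (Q1). A ghost has to vanish on homotopy groups over all function fields, and these have unbounded cohomological dimension. Moreover, the element $\tau$ of the $p$-complete sphere requires all $p$-power roots of unity, whereas a compact object over a prime field can involve only a finite extension of it. Our main result, proved in Section \ref{sect:ghosts}, is that the answer to (Q1) is nevertheless always negative.

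\begin{thm}\label{thm:main1}
Let $k$ be a field, $p$ a prime different from the characteristic of $k$, and $r>0$ an integer. There exist a compact object $Y\in\SH(k)$, annihilated by a power of $p$, and a ghost $f\colon Y\to Y$ such that $f^r\ne0$. If $p\ge5$, or if $k$ contains an algebraically closed field, then $Y$ can be chosen finite cellular.
\end{thm}

In particular, over every field, the ideal of ghosts between finite cellular spectra is nonzero and not nilpotent. We are not aware of an earlier counterexample for homotopy sheaves, nor of one valid over all fields. The failure of (Q1) for compact spectra extends to every non-empty Noetherian base scheme of finite dimension (Corollary \ref{cor:base}). The same examples settle (Q2).

\begin{thm}\label{thm:main2}
For every field $k$ there exist finite cellular spectra $Z_0,Z_1\in\SH(k)$ which are not isomorphic, even over an algebraic closure of $k$, and such that $\upi_{**}Z_0\cong\upi_{**}Z_1$ as $\upi_{**}\one$-modules.
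\end{thm}

The ghosts are polynomials in the power maps of projective spaces. The algebraic input is that these maps act by scalars on the Adams--Novikov $E_2$-term (Lemma \ref{lem:scalar}). We claim no novelty for this, and the use of projective spaces modulo $\tau$ should be credited to \cite{MX}. To pass from a field to its extensions we multiply by Milnor symbols, as Bachmann, Burklund and Xu do in \cite[Sect.\ 1.2]{BBX} starting from an algebraically closed field. The main new step is in Section \ref{sect:deg}: modulo $p$ and $\tau$, the relevant spectral sequences already degenerate over a \emph{finite} extension of the prime field. For Theorem \ref{thm:main2} we compare the cone of an invisible morphism with the split cone and distinguish them by counting. This device was used for Fourier--Mukai kernels by Canonaco and Stellari \cite[Lemma 2.5 and Sect.\ 3]{CS}.

\medskip

Over $\CC$ our spectra have contractible topological realization, so they do not decide Freyd's original conjecture. We also leave open the $p$-local question when $p$ is the characteristic.

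\medskip

\noindent{\bf Notation.} The prime $p$ is fixed and, except in Corollary \ref{cor:base}, it is invertible on all base schemes. For a field $K$ we put $\km_j(K):=K^M_j(K)/p$, and $E_K$ denotes the base change of $E$ to $K$. A spectrum $E$ over a field is \emph{$n$-connective} if $\upi_{m,w}E=0$ for $m-w<n$, and \emph{connective} if this holds for $n=0$. We write $f_tE$ for the $t$-th effective cover of $E$ and $s_tE$ for its $t$-th slice. The spectra $\MGL$ and $\MZ$ represent algebraic cobordism and motivic cohomology, and $L=\bigoplus_tL_t$ is the Lazard ring, with $L_t=\pi_{2t}\MU$. Projective spaces are pointed at $[1:0:\dots:0]$ and identified with their suspension spectra.

\section{Power maps and the Adams--Novikov spectral sequence}\label{sect:prel}

In this section we introduce the spectra from which our examples are made and describe a spectral sequence computing their homotopy groups.

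\subsection{Power maps}\label{subsect:power}
For $N>0$ we set
\[
X:=\PP^N\wedge\PP^2,\qquad X^{\mathrm{top}}:=\CC\PP^N\wedge\CC\PP^2.
\]
Since $\PP^2\cong\Sigma^{2,1}\one/\eta$, where $\eta\in\pi_{1,1}\one$ is the Hopf map, we have
\begin{equation}\label{eqn:eta}
\eta^2\wedge X=0.
\end{equation}
This is the only purpose of the second factor. For $a>0$, raising all homogeneous coordinates on both factors to the $a$-th power defines an endomorphism $\psi_a$ of $X$, and likewise of $X^{\mathrm{top}}$. We have $\psi_a\psi_b=\psi_{ab}$, and we put
\[
\delta:=\psi_{p+1}-\id.
\]
We use the same symbols for the induced endomorphisms of $X\wedge Z$, for any $Z$.

Let $M$ be the reduced $\MU$-homology of $X^{\mathrm{top}}$. It is a finite free $L$-module, dual to the ideal $(xy)$ in $L[x,y]/(x^{N+1},y^3)$. The $a$-th power map pulls $\mathcal O(1)$ back to $\mathcal O(a)$. Hence $\psi_a$ acts on $M$ by the transpose of the substitution $x\mapsto[a](x)$, $y\mapsto[a](y)$, where $[a]$ is the $a$-series of the universal formal group law. Let
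\[
C^\bullet:=\pi_{2*}(\MU^{\wedge\bullet+1}\wedge X^{\mathrm{top}})/p
\]
be the cobar complex of $M/p$. Its cohomology groups are
\[
A^{s,t}:=\Ext^{s,2t}_{\MU_*\MU}(\MU_*,M/p).
\]

\begin{lem}\label{lem:scalar}
If $a$ is prime to $p$, then $\psi_a$ acts on $A^{s,t}$ as multiplication by $a^t$.
\end{lem}

\begin{proof}
We may localize at $p$. An evenly graded $\MU_*\MU$-comodule $P$ assigns to each formal group law $G$ over a $\ZZ_{(p)}$-algebra $R$ the module $P_G=R\otimes_LP$. To each isomorphism $\phi\colon G\to G'$ it assigns an isomorphism $P_G\to P_{G'}$, compatibly with composition, base change and tensor products. Here strict isomorphisms act through the coaction and linear ones through the grading. Morphisms of comodules are exactly the natural transformations of these data.

The series $[a]_G$ is an automorphism of $G$, and $\phi\circ[a]_G=[a]_{G'}\circ\phi$ for every $\phi$. So it defines an automorphism $\Psi_P$ of each comodule $P$, natural in $P$. On $M$ an isomorphism $\phi$ acts by the transpose of the substitution $x\mapsto\phi(x)$, $y\mapsto\phi(y)$. Therefore $\Psi_{M/p}$ is the map induced by $\psi_a$. On $\Sigma^{2t}\MU_*$ an isomorphism $\phi$ acts by $\phi'(0)^t$, so there $\Psi$ is multiplication by $a^t$. Finally, a natural endomorphism of the identity functor of an abelian category acts on $\Ext^s(P,P')$ in the same way through either variable. We apply this to $P=\Sigma^{2t}\MU_*$ and $P'=M/p$.
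\end{proof}

Thus $\delta$ annihilates every $A^{s,t}$. On the comodule itself it behaves very differently.

\begin{lem}\label{lem:nonzero}
If $c\ge0$ and $N\ge(p+1)^{p^c}$, then $\delta^{p^c}$ is nonzero on $M/p$.
\end{lem}

\begin{proof}
Modulo $p$ we have $\delta^{p^c}=\psi_b-\id$, where $b=(p+1)^{p^c}$. Dualize and specialize to the law $x+y+xy$ over $\FF_p$. Then $\psi_b-\id$ sends $xy$ to
\[
\big((1+x)^b-1\big)\big((1+y)^b-1\big)-xy.
\]
The coefficient of $x^by$ is $b\equiv1\pmod p$, and $x^by\ne0$ because $b\le N$.
\end{proof}

\subsection{The cone of the Bott map}\label{subsect:bott}
We will use the following known results. In (F2) and (F3) the base $S$ is the spectrum of a field, or of a ring $\mathcal O_F[1/n]$ with $F$ a number field and $p\mid n$.
\begin{itemize}
\item[(F1)] (\cite{M1,M2}) Over a field $K$, the sphere is connective, connectivities add under smash products, and homotopy sheaves detect isomorphisms. The sections of a homotopy sheaf on a connected smooth scheme inject into its generic stalk. The ring $\bigoplus_j\pi_{-j,-j}\one$ is the Milnor--Witt ring $K^{MW}_*(K)$. It is generated by the central element $\eta$ and the symbols $[u]$, for $u\in K^\times$, and its quotient by $\eta$ is $K^M_*(K)$. If $u$ is a square, then $[uv]=[u]+[v]$.
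\item[(F2)] (\cite[Sect.\ 8]{H1}, \cite{S1,S2,S3}) The spectrum $\MGL$ is effective, and the map $L\to\pi_{2*,*}\MGL$ induces isomorphisms $s_t\MGL_{(p)}\cong\Sigma^{2t,t}\MZ_{(p)}\otimes L_t$. Over a field, $f_t\MGL$ is $t$-connective, and the unit factors through a map $\one/\eta\to\MGL$ with $2$-connective cone (for the last point see the proof of \cite[Lemma 3.7]{H1}).
\item[(F3)] (\cite{V,G,S2}) Let $\epsilon$ be the projection from the \'etale to the Zariski site of $S$. Then $\pi_{-i,-j}(\MZ/p)$ is the $i$-th Zariski hypercohomology group of the truncation in degrees $\le j$ of $R\epsilon_*\mu_p^{\otimes j}$, compatibly with products and base change. For a field $K$, symbols give an isomorphism $\km_j(K)\cong H^j_{\et}(K,\mu_p^{\otimes j})$.
\end{itemize}
By (F1), a morphism $f$ of $\SH(k)$ is a ghost as soon as $\pi_{**}(f_K)=0$ for all field extensions $K$ of $k$.

\medskip

We next recall the construction of a Bott self-map (see \cite{BEO} for a systematic treatment). Set $q:=p$ if $p$ is odd and $q:=4$ if $p=2$. Then $q$ annihilates the identity of the topological mod $p$ Moore spectrum. So there is a map $\mu\colon\one/q\wedge\one/p\to\one/p$, coming from topology, which is the identity on the bottom cell of $\one/q$.

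Suppose that a field contains a primitive $q$-th root of unity $\zeta$ which is a square (the last condition is automatic for odd $p$). By (F1) we have $q[\zeta]=0$. Hence $[\zeta]$ is the boundary of some $\tilde\tau\in\pi_{0,-1}(\one/q)$. A field together with a choice of $\zeta$ and $\tilde\tau$ will be called a \emph{Bott field}. Its extensions are Bott fields by base change. We put
\[
\tau:=\mu\circ(\tilde\tau\wedge\id)\colon\Sigma^{0,-1}\one/p\longrightarrow\one/p
\]
and denote by $W$ the cone of $\tau$. It has four cells and is annihilated by a power of $p$. Its bottom cell $e\in\pi_{0,0}W$ satisfies $pe=0$.

In the derived category of $\ZZ$ there is only one map $\ZZ/q\otimes^{\mathbf L}\ZZ/p\to\ZZ/p$ which is the identity on $H_0$. Therefore $\MZ\wedge\tau$ is multiplication by the image of $\tilde\tau$ in $\pi_{0,-1}(\MZ/p)=\mu_p$. This image is a generator, being the reduction of a generator of $\pi_{0,-1}(\MZ/q)=\mu_q$. It follows from (F3) that
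\begin{equation}\label{eqn:cone}
\pi_{-j-i,-j}(\MZ\wedge W)\cong H^i_{\Zar}(S,R^j\epsilon_*\mu_p^{\otimes j}).
\end{equation}
This holds when $S$ is the spectrum of a Bott field. It also holds for $S=\spec\mathcal O_F[1/n]$ when $F$ is a Bott field and $\tilde\tau$ has been extended to $S$.

\begin{lem}\label{lem:MGLW}
Over a Bott field $K$, multiplication on $e$ gives an isomorphism
\[
L\otimes\km_*(K)\cong\pi_{**}(\MGL\wedge W),
\]
where $L_t\otimes\km_j(K)$ has bidegree $(2t-j,t-j)$.
\end{lem}

\begin{proof}
The map is well defined because $pe=0$ and $\eta$ acts as zero on $\MGL$. Consider the tower $f_t\MGL\wedge W$. By (F2), (F3) and \eqref{eqn:cone}, the homotopy groups of its $t$-th layer are $L_t\otimes\km_*(K)$. The elements of $L_t$ lift to $\pi_{2t,t}f_t\MGL$, and symbols lift to the sphere. So every class of the layer is the image of a product in $\pi_{**}(f_t\MGL\wedge W)$. As $f_t\MGL\wedge W$ is $t$-connective, the resulting filtration is finite in each bidegree, and the claim follows.
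\end{proof}

\subsection{The spectral sequence}\label{subsect:ss}
The Adams--Novikov spectral sequence of $X\wedge W$ is the one associated with the cosimplicial spectrum $\MGL^{\wedge\bullet+1}\wedge X\wedge W$.

Over any base, the $s+1$ orientations of $\MGL^{\wedge s+1}$ give a chain of strict isomorphisms of formal group laws. This chain is classified by a ring homomorphism $\pi_{2*}\MU^{\wedge s+1}\to\pi_{2*,*}\MGL^{\wedge s+1}$. Using the bases dual to the monomials $x^iy^j$, it extends to a map
\[
\pi_{2*}(\MU^{\wedge s+1}\wedge X^{\mathrm{top}})\longrightarrow\pi_{2*,*}(\MGL^{\wedge s+1}\wedge X).
\]
This map is cosimplicial and commutes with all $\psi_a$, because changes of orientation and power maps are given by the same substitutions on both sides. It sends a homogeneous $L$-basis to a basis of $\MGL^{\wedge s+1}\wedge X$ as a free $\MGL$-module (see \cite[Sect.\ 6]{NSO}). Wherever $W$ is defined, multiplication by $e$ then gives a cosimplicial map
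\begin{equation}\label{eqn:cobar}
C^\bullet\longrightarrow\pi_{2*,*}(\MGL^{\wedge\bullet+1}\wedge X\wedge W),
\end{equation}
which is compatible with base change.

\begin{prop}\label{prop:ss}
Over a Bott field $K$, the spectral sequence has the following properties.
\begin{itemize}
\item[\rm (i)] We have $E_2=\bigoplus_{s,t,j}A^{s,t}\otimes\km_j(K)$, naturally in $K$ and as a $K_*^{MW}(K)$-module. The summand of index $(s,t,j)$ has filtration $s$ and contributes to $\pi_{2t-j-s,\,t-j}(X\wedge W)$.
\item[\rm (ii)] The differential $d_n$ goes from index $(s,t,j)$ to index $(s+n,t+n-1,j+n-1)$.
\item[\rm (iii)] For $a$ prime to $p$, the map $\psi_a$ acts in index $(s,t,j)$ as multiplication by $a^t$.
\item[\rm (iv)] The spectral sequence converges to $\pi_{**}(X\wedge W)$, and the filtration is finite in each bidegree.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:MGLW} and the freeness just mentioned, \eqref{eqn:cobar} extends to an isomorphism
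\begin{equation}\label{eqn:E1}
C^\bullet\otimes\km_*(K)\cong\pi_{**}(\MGL^{\wedge\bullet+1}\wedge X\wedge W).
\end{equation}
Since symbols come from the sphere, the cosimplicial operators and the maps $\psi_a$ act only on the first factor. This gives (i), and (iii) follows from Lemma \ref{lem:scalar}. For (ii), note that $d_n$ raises $s$ by $n$, lowers $2t-j-s$ by $1$ and preserves $t-j$.

To prove (iv), put $E:=X\wedge W$, which is connective, and let $I$ be the fibre of $\one\to\MGL$. The spectral sequence is that of the tower $I^{\wedge s}\wedge E$. By (F2), $I$ is connective and there is a map $S^{1,1}\to I$ with $1$-connective cone whose composition with $I\to\one$ is $\eta$. So the cone $Q$ of $S^{2,2}\to I^{\wedge2}$ is $1$-connective. By \eqref{eqn:eta}, the map $I^{\wedge2}\wedge E\to E$ factors through the natural map $I^{\wedge2}\wedge E\to Q\wedge E$. Iterating, we see that
\[
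I^{\wedge s+2n}\wedge E\longrightarrow I^{\wedge s}\wedge E
\]
factors through the $n$-connective spectrum $I^{\wedge s}\wedge Q^{\wedge n}\wedge E$. Hence it is zero on $\pi_{m,w}$ for all $s$, as soon as $n>m-w$. It follows that the filtration on $\pi_{m,w}E$ is finite and that every permanent cycle is represented by a homotopy class.
\end{proof}

\section{Finite fields, number fields and degeneration}\label{sect:deg}

By Proposition \ref{prop:ss}, the map $\delta$ raises the filtration on $\pi_{**}(X\wedge W)$. However, the number of nonzero graded pieces in a given bidegree can grow with the field. In this section we show that, above a suitable finite extension of the prime field, a fixed power of $\delta$ annihilates these groups for all fields and all $N$.

We say that a Bott field $F$ is \emph{good} if $\km_j(F)=0$ for $j\ge3$ and, for every $N$, all classes of index $(s,t,0)$ are permanent cycles over $F$.

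\begin{prop}\label{prop:good}
Let $F$ be a good field and $K$ any extension of $F$. Then $\pi_{**}(X\wedge W)_K$ is generated, as a $K^{MW}_*(K)$-module, by the image of $\pi_{**}(X\wedge W)_F$. Moreover, it is annihilated by $\delta^3$.
\end{prop}

\begin{proof}
Every $\alpha\in A^{s,t}$ is represented by a class $\tilde\alpha\in\pi_{**}(X\wedge W)_F$. If $\tilde\sigma\in K^{MW}_j(K)$ lifts $\sigma\in\km_j(K)$, then $\alpha\otimes\sigma$ is a permanent cycle over $K$, represented by $\tilde\alpha_K\cdot\tilde\sigma$. So the spectral sequence over $K$ degenerates at $E_2$, and these products span all graded pieces of the abutment. The filtration is finite in each bidegree, and this proves the first statement.

Since $\delta$ acts $K^{MW}_*(K)$-linearly, it is now enough to prove the second statement for $K=F$. The indices contributing to $\pi_{m,w}$ are $(2w+j-m,w+j,j)$, and only $j=0,1,2$ can occur. On each of these three graded pieces $\delta$ acts as $(p+1)^{w+j}-1$, which is zero modulo $p$.
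\end{proof}

It remains to find good fields. A Bott field which is a number field is totally imaginary, as it contains $\zeta$. So the condition $\km_j(F)=0$ for $j\ge3$ holds for every Bott field $F$ which is finite or a number field (see \cite{BT}). For $p\ge5$ the power maps take care of the other condition.

\begin{lem}\label{lem:large}
If $p\ge5$, every Bott field $F$ which is finite or a number field is good.
\end{lem}

\begin{proof}
Let $\alpha$ have index $(s,t,0)$ and survive to $E_n$, with $n\ge2$. Then $d_n\alpha$ has index $(s+n,t+n-1,n-1)$, so it vanishes if $n\ge4$. Let $g>0$ be a primitive root modulo $p$. Since $\psi_g$ commutes with $d_n$, we get $g^td_n\alpha=g^{t+n-1}d_n\alpha$. For $n=2,3$ we have $g^{n-1}\not\equiv1\pmod p$, and hence $d_n\alpha=0$.
\end{proof}

\begin{ex}
Let $p\ge5$, and let $F$ and $g$ be as above. The map $\psi_g$ acts on the three graded pieces of $\pi_{m,w}(X\wedge W)_F$ by $g^w$, $g^{w+1}$ and $g^{w+2}$, which are distinct modulo $p$. Its eigenspaces therefore split the filtration. As $\delta$ preserves them, $\delta$ itself annihilates this group. By Proposition \ref{prop:good}, the endomorphism $\psi_{p+1}-\id$ of $\PP^{p+1}\wedge\PP^2\wedge W$ is a ghost over every extension of $F$. It is nonzero by \eqref{eqn:E1} and Lemma \ref{lem:nonzero}. This already answers (Q1) for fields containing a primitive $p$-th root of unity.
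\end{ex}

For $p=2,3$ there are too few eigenvalues. We use instead the fact that the differentials are defined over a ring of integers, whose \'etale cohomology is finite.

\begin{prop}\label{prop:small}
For any $p$, every Bott field $F_0$ which is finite or a number field has a good finite extension.
\end{prop}

\begin{proof}
If $F_0$ is finite, set $S_0:=\spec F_0$. If $F_0$ is a number field, then by continuity (see \cite[App.\ C]{H2}) the class $\tilde\tau$ extends to $S_0:=\spec\mathcal O_{F_0}[1/n]$ for some multiple $n$ of $p$. In both cases $W$ is defined over $S_0$. For every connected finite \'etale $S_0$-scheme $S$, the groups $H^i_{\et}(S,\ZZ/p)$ are finite, and they vanish for $i\ge3$ (see \cite[Ch.\ II, Sect.\ 2]{Mi}). Note also that $\mu_p\cong\ZZ/p$ on $S_0$.

Choose a connected finite \'etale cover $S_1\to S_0$ on which all of $H^1_{\et}(S_0,\ZZ/p)$ becomes zero. Then choose a finite extension $F$ of the function field of $S_1$ over which all of $H^2_{\et}(S_1,\ZZ/p)$ becomes zero, and set $S_2:=\spec F$. These choices do not depend on $N$. We claim that $F$ is good.

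Fix $N$ and $\alpha\in A^{s,t}$. For $S\in\{S_0,S_1,S_2\}$, let $G^\bullet$ be the cone of the map of cosimplicial spectra over $S$
\[
f_{t+3}(\MGL^{\wedge\bullet+1}\wedge X)\longrightarrow\MGL^{\wedge\bullet+1}\wedge X,
\]
and let $\bar E_*(S)$ be the weight $t$ part of the spectral sequence of $G^\bullet\wedge W$. As base change preserves effectivity, we have maps
\[
\bar E_*(S_0)\longrightarrow\bar E_*(S_1)\longrightarrow\bar E_*(S_2).
\]
By \eqref{eqn:cobar}, the class $\alpha$ defines compatible elements $\alpha_i\in\bar E_2(S_i)$. Over $F$, the slices removed in forming $G^\bullet$ contribute in weight $t$ only sums of copies of $\km_j(F)$ with $j\ge3$, and these vanish. Using the connectivity statement in (F2), we conclude that $\bar E_*(S_2)$ is the weight $t$ part of the spectral sequence of Proposition \ref{prop:ss}. So we have to show that $d_2\alpha_2=0$ and $d_3\alpha_2=0$, the longer differentials having trivial target.

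The differential $d_{c+1}$ on these elements takes values in a subquotient of $\pi_{2t+c,t}(G^{s+c+1}\wedge W)$. Each $G^l$ has a finite slice filtration. By (F2) and \eqref{eqn:cone}, the contribution of its slice of index $t+j$ to $\pi_{2t+c,t}(G^l\wedge W)$ is a direct sum of copies of
\[
H^{j-c}_{\Zar}(S,R^j\epsilon_*\mu_p^{\otimes j}).
\]
Since $\dim S\le1$, this group vanishes unless $j=c$ or $j=c+1$, and the Leray spectral sequence of $\epsilon$ degenerates. For $j=c+1$ the group embeds in $H^{c+2}_{\et}(S,\ZZ/p)$, which is zero if $c\ge1$. For $j=c$ it is a quotient of $H^c_{\et}(S,\ZZ/p)$. Thus for $c=1,2$ a single slice contributes, and by construction the base change from $S_{c-1}$ to $S_c$ annihilates its contribution. This base change is therefore zero on $\pi_{2t+c,t}(G^l\wedge W)$ for all $l$.

Taking $c=1$, we find that $d_2\alpha_1$, which is the image of $d_2\alpha_0$, is zero. Hence $d_2\alpha_2=0$, and $d_3\alpha_1$ is defined. Taking $c=2$, we find that its image $d_3\alpha_2$ is zero as well.
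\end{proof}

\section{The construction of the ghosts}\label{sect:ghosts}

In this section we descend from good fields to an arbitrary field $k$ and prove Theorems \ref{thm:main1} and \ref{thm:main2}. We fix an algebraic closure $\bar k$ and write $k_0$ for the prime field of $k$.

Recall that if $u\colon\spec K'\to\spec K$ is finite \'etale, then $u_*$ is both left and right adjoint to $u^*$, commutes with base change and preserves compact objects. One obtains transfer maps $\tr\colon[B_{K'},B'_{K'}]\to[B,B']$, which are compatible with base change and satisfy the projection formula (see \cite{H2}). In particular, $\tr\circ\res$ is multiplication by an element $\tr(1)\in K_0^{MW}(K)$ which is congruent to $[K':K]$ modulo $\eta$. If the extension is Galois, then $\res\circ\tr$ is the sum of the Galois conjugates.

The following statement is a more precise form of Theorem \ref{thm:main1}, which it implies by (F1).

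\begin{prop}\label{prop:main}
For every $r>0$ there are a compact object $Y\in\SH(k)$, annihilated by a power of $p$, and a morphism $f\colon Y\to Y$ such that:
\begin{itemize}
\item[\rm (a)] $\pi_{**}(f_K)=0$ for every field extension $K$ of $k$;
\item[\rm (b)] the groups $\pi_{m,w}(\MGL\wedge Y_{\bar k})$ are finite, and $f^r$ is nonzero on one of them.
\end{itemize}
If $p\ge5$, or if $k$ contains an algebraically closed field, $Y$ can be chosen finite cellular.
\end{prop}

\begin{proof}
Using Lemma \ref{lem:nonzero}, choose $N$ so that $\delta^{3(p-1)r}$ is nonzero on $M/p$. We have $\km_j(\bar k)=0$ for $j>0$. So, for any structure of Bott field on $\bar k$, formula \eqref{eqn:E1} gives an isomorphism commuting with $\delta$
\begin{equation}\label{eqn:closed}
\pi_{**}(\MGL\wedge X\wedge W)_{\bar k}\cong M/p.
\end{equation}
This group is finite in each bidegree.

We first treat an arbitrary $p$. Adjoining roots of unity to $k_0$ we obtain a Bott field, so by Proposition \ref{prop:small} there is a good field $F$ which is finite over $k_0$. Let $k'$ be a compositum of $k$ and $F$. Then $u\colon\spec k'\to\spec k$ is finite \'etale, and we set
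\[
Y:=u_*(X\wedge W)_{k'},\qquad f:=u_*(\delta^3).
\]
If $K$ is an extension of $k$ and $K\otimes_kk'=\prod_iK_i$, then $\pi_{**}Y_K=\bigoplus_i\pi_{**}(X\wedge W)_{K_i}$. Each field $K_i$ contains $F$, so (a) follows from Proposition \ref{prop:good}. Similarly, $Y_{\bar k}$ is a finite sum of spectra $(X\wedge W)_{\bar k}$, one for each $k$-embedding of $k'$ in $\bar k$, and (b) follows from \eqref{eqn:closed}. If $k$ contains an algebraically closed field, then $k'=k$ and $Y$ is finite cellular.

\medskip

Now assume $p\ge5$. Let $F:=k_0(\zeta)$, with $\zeta$ a primitive $p$-th root of unity. Let $\Delta$ be its Galois group over $k_0$ and $\chi\colon\Delta\hookrightarrow\FF_p^\times$ the cyclotomic character. The group $\pi_{0,-1}(\one/p)_F$ is an $\FF_p[\Delta]$-module, and its boundary map to $K_1^{MW}(F)$ is equivariant. By (F1) we have $\gamma[\zeta]=\chi(\gamma)[\zeta]$ for $\gamma\in\Delta$. Since $|\Delta|$ is prime to $p$, we can choose $\tilde\tau$ in the $\chi$-eigenspace. With this choice $F$ is a Bott field, and it is good by Lemma \ref{lem:large}.

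We have $\gamma(\tau)=\chi(\gamma)\tau$, so the iterate $\tau^{p-1}$ is $\Delta$-invariant. Hence
\[
\theta:=|\Delta|^{-1}\tr(\tau^{p-1})\colon\Sigma^{0,1-p}\one/p\longrightarrow\one/p
\]
is a morphism over $k_0$ such that $\theta_F=\tau^{p-1}$. Let $W'$ be its cone, and set
\[
Y:=(X\wedge W')_k,\qquad f:=\delta^{3(p-1)}.
\]
The spectrum $Y$ is finite cellular and annihilated by a power of $p$. By the octahedral axiom, $W'_F$ is an iterated extension of the $p-1$ spectra $\Sigma^{0,-i}W$, for $0\le i\le p-2$. Moreover, there is a map $W'_F\to W$ preserving the bottom cells.

Let $K$ be an extension of $k$ and let $K'$ be a compositum of $K$ and $F$. By Proposition \ref{prop:good}, the group $\pi_{**}Y_{K'}$ has a $\delta$-stable filtration with $p-1$ quotients, each annihilated by $\delta^3$. So it is annihilated by $f$. To deduce (a), we check that $\res\colon\pi_{**}Y_K\to\pi_{**}Y_{K'}$ is injective. The composition $\tr\circ\res$ is multiplication by $[K':K]+\eta\sigma$, for some $\sigma\in K_1^{MW}(K)$. The first summand divides $p-1$, so it acts invertibly. The second acts with square zero by \eqref{eqn:eta}. Thus $\tr\circ\res$ is bijective.

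Finally, the groups in (b) are finite by \eqref{eqn:closed} and the above description of $W'_F$. Over $\bar k$, the map $\pi_{**}(\MGL\wedge W')\to\pi_{**}(\MGL\wedge W)$ is surjective, because its target is generated by $e$. As $\MGL\wedge X$ is a free $\MGL$-module, we get a surjection $\pi_{**}(\MGL\wedge Y_{\bar k})\to M/p$ commuting with $\delta$. By the choice of $N$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Choose $p\ge5$ different from the characteristic of $k$. Let $Y$ and $f$ be given by Proposition \ref{prop:main} for $r=2$, with $Y$ finite cellular. We set $Z_0:=Y\oplus\Sigma^{1,0}Y$ and let $Z_1$ be the cone of $f^2$. If $Z$ denotes the cone of $f$, there is a morphism of distinguished triangles
\[
\begin{array}{ccccccc}
Y&\xrightarrow{\ f\ }&Y&\longrightarrow&Z&\longrightarrow&\Sigma^{1,0}Y\\
{\scriptstyle\id}\downarrow&&{\scriptstyle f}\downarrow&&{\scriptstyle h}\downarrow&&{\scriptstyle\id}\downarrow\\
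Y&\xrightarrow{\ f^2\ }&Y&\longrightarrow&Z_1&\longrightarrow&\Sigma^{1,0}Y.
\end{array}
\]
As $f$ is a ghost, both rows give short exact sequences of $\upi_{**}\one$-modules, and $\upi_{**}(h)$ vanishes on the submodule $\upi_{**}Y$ of $\upi_{**}Z$. So $\upi_{**}(h)$ factors through $\upi_{**}\Sigma^{1,0}Y$, and it splits the second sequence. Hence $\upi_{**}Z_1\cong\upi_{**}Z_0$.

To distinguish the two spectra, put $H_{m,w}:=\pi_{m,w}(\MGL\wedge Y_{\bar k})$ and choose $(m,w)$ such that $f^2$ is nonzero on this finite group. The order of $\pi_{m,w}(\MGL\wedge Z_1)_{\bar k}$ is
\[
|\mathrm{coker}(f^2|_{H_{m,w}})|\cdot|\ker(f^2|_{H_{m-1,w}})|.
\]
This is strictly smaller than $|H_{m,w}|\cdot|H_{m-1,w}|$, which is the order of $\pi_{m,w}(\MGL\wedge Z_0)_{\bar k}$.
\end{proof}

Since homotopy sheaves detect isomorphisms, the isomorphism $\upi_{**}Z_0\cong\upi_{**}Z_1$ is not induced by any morphism of spectra. Thus, over every field, the functor $\upi_{**}$ from finite cellular spectra to $\upi_{**}\one$-modules is not full either. We end with more general bases.

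\begin{cor}\label{cor:base}
Let $S$ be a non-empty Noetherian scheme of finite dimension. For every $r>0$ there is a ghost endomorphism of a compact object of $\SH(S)$ whose $r$-th power is nonzero.
\end{cor}

\begin{proof}
Let $i\colon\spec k\to S$ be a closed point, and let $f\colon Y\to Y$ be given by Theorem \ref{thm:main1} over $k$. By the localization theorem (see \cite{MV} and \cite[App.\ C]{H2}), the functor $i_*$ is fully faithful and its right adjoint preserves direct sums. So $i_*Y$ is compact and $(i_*f)^r\ne0$. If $R$ is the henselization of a smooth $S$-scheme at a point, then its base change to $k$ is either zero or the henselization of a smooth $k$-scheme at a point. Therefore each stalk of $\upi_{**}(i_*f)$ is either zero or a stalk of $\upi_{**}(f)$, and $i_*f$ is a ghost.
\end{proof}

\end{document}
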